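# Combining $Q_T$ and small-$x$ resummations beyond leading logarithms: the Drell-Yan process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the joint resummation of transverse momentum ($Q_T$) and small-$x$ logarithms in Drell-Yan production to next-to-leading small-$x$ accuracy. The new ingredient is the one-loop high-energy impact factor of the sea-quark transverse momentum distribution. We compute it from the operator definition, at finite $N_c$ and with all finite terms. It determines, to all orders in $\alpha_s$, the next-to-leading tower of small-$x$ logarithms in the quark channel. Its expansion reproduces the known two-loop small-$x$ limit and the $C_FC_A$ term at three loops.

## I. Introduction

Lepton pairs produced at low mass or forward rapidity at the LHC probe sea quarks with very small momentum fraction $x$. Most of these pairs have $Q_T\ll Q$, where $Q$ is their invariant mass. Their spectrum therefore contains large logarithms of both $x$ and $Q_T/Q$.

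Marzani [1] combined $Q_T$ resummation [2,3] with the resummation of the leading small-$x$ logarithms (LL$x$) in the coefficient functions. With $\omega=N-1$, where $N$ is the Mellin moment, these are the terms $\alpha_s(\alpha_s/\omega)^n$ in the quark channel. The corrected version of that prediction agrees with the three-loop calculation [5]. The anomalous dimension $\gamma_{qg}$ that enters it [6] is now known in closed form [7]. The next tower, $\alpha_s^2(\alpha_s/\omega)^n$, which we call NLL$x$, has so far been available only at fixed order [4,5].

Resumming this tower requires the sea-quark transverse momentum distribution (TMD) at next-to-leading order (NLO) in the high-energy expansion. Its leading order is well known [8]. Semi-inclusive jet production has been computed at NLO in the dipole picture, and the evolution of the sea-quark TMD has been identified in it [9]. One-loop corrections to the quark operator have been studied in quark backgrounds [10], and those to the gluon operator in gluon backgrounds [11,12]. Ref. [13] is a recent review. To our knowledge, the complete NLO impact factor of the sea-quark TMD has not been given before. We compute it here and obtain the joint resummation at NNLL+NLL$x$ accuracy.

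We work at leading power in $x$ and $Q_T/Q$, with massless quarks and single-Pomeron exchange. TMD factorization and the high-energy operator expansion are taken as established. Secs. II and III recall what we need from them. The main result is stated and derived in Sec. IV, and we conclude in Sec. V. Two appendices contain the integrals.

## II. A recap of $Q_T$ resummation

In Mellin space the resummed Drell-Yan (DY) spectrum is [1–3]

$$
\Sigma(N,Q_T^2)=\sigma^{\rm born}H(\alpha_s(Q))\int_0^\infty db\,\frac b2J_0(bQ_T)\,S_q(b,Q)\,\mathcal F_q(N,b)\,\mathcal F_{\bar q}(N,b),
\tag{1}
$$

$$
\mathcal F_q(N,b)=\sum_c\mathcal C_{qc}(N,\alpha_s(\mu_b))\,f_c(N,\mu_b).
\tag{2}
$$

Here $\mu_b=b_0/b$ and $b_0=2e^{-\gamma_E}$. We use the hard scheme [3], in which the corrections to $C_{qq}(z)$ contain no $\delta(1-z)$ term. The function $\mathcal F_q$ is the Mellin transform of the TMD $F_q(x,b)$ with both of its scales set to $\mu_b$. The hard factor $H$ and the Sudakov factor $S_q$ do not depend on $N$, so all small-$x$ logarithms reside in $\mathcal F_q$.

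With $t=\ln\mu_b^2$, Eq. (2) gives

$$
\partial_t\mathcal F_q=\sum_c\mathcal K_cf_c,\qquad
\mathcal K_c=\sum_d\mathcal C_{qd}\gamma_{dc}+\partial_t\mathcal C_{qc}.
\tag{3}
$$

A redefinition of the quark density moves small-$x$ logarithms between $\mathcal C_{qg}$ and $\gamma_{qg}$. The combination to be resummed is therefore $\mathcal K_g$.

Throughout, $\gamma_{qg}$ refers to a single quark. We write $a=\alpha_s/2\pi$, $\bar\alpha=\alpha_sN_c/\pi$ and $\partial_t\alpha_s=-\beta\alpha_s$, with $\beta=a(11N_c-2n_f)/6$.

## III. A recap of small-$x$ resummation

Let the target have large momentum $P^-$. In the high-energy operator expansion [14,15], gluons with plus momentum $l<l_0$ form a shock wave at $x^+=0$. Gluons with $l>l_0$ belong to the impact factor, in which powers of $l_0$ are dropped.

For single-Pomeron exchange the target enters only through the dipole cross section $\sigma(r)$. We label the transverse points $0,b,z_1,z_2$ by $0,b,1,2$ and define

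$$
\sigma_{ij}=\sigma(|z_{ij}|),\qquad
D_{ij}(k)=\sigma_{ik}+\sigma_{kj}-\sigma_{ij},\qquad
K_{ij}=\frac{|z_{ij}|^2}{|z_{i2}|^2|z_{j2}|^2},
\tag{4}
$$

where $z_{ij}=z_i-z_j$. The cutoff dependence is given by the BFKL equation,

$$
\frac{\partial\sigma_{ij}}{\partial\ln l_0}=\frac{\bar\alpha}2\int\frac{d^2z_2}\pi K_{ij}D_{ij}(2)+O(\alpha_s^2),
\tag{5}
$$

whose NLO term is known [15,16]. The leading eigenvalue is $\bar\alpha\chi(M)$, with $\chi(M)=2\psi(1)-\psi(M)-\psi(1-M)$. The LL$x$ anomalous dimension $\gamma_s$ solves $\bar\alpha\chi(\gamma_s)=\omega$. The NLO kernel gives the large singlet eigenvalue $\gamma_+$ at NLL$x$.

We define the gluon density in a scheme of the $Q_0$ type [17]. With $\mathcal G=\alpha_sxf_g$,

$$
\sigma(r)=\frac{4\pi}{N_c}\int\frac{d^2q}{q^4}\left(1-e^{iq\cdot r}\right)
\frac{\partial\mathcal G(x,q^2)}{\partial\ln q^2}\bigg|_{x=q^2/(2l_0P^-)}.
\tag{6}
$$

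This relation is understood in Mellin space. The component $\mathcal G=x^{-\omega}q^{2M}$ corresponds to

$$
\sigma(r)=\frac{\pi^2}{N_c}\frac M\gamma\,n(\gamma)\,(2l_0P^-)^\omega\,r^2\left(\frac{b_0^2}{r^2}\right)^{\gamma},
\qquad
n(\gamma)=\frac{e^{2\gamma_E\gamma}\,\Gamma(1+\gamma)}{(1-\gamma)^2\,\Gamma(1-\gamma)},
\tag{7}
$$

where $\gamma=M-\omega$.

## IV. Small $Q_T$ and small $x$ at NLL$x$

We treat transverse vectors as complex numbers, with $b$ real and positive. A bar on a fraction denotes its complement, $\bar u=1-u$. Let

$$
z_i'=z_i-b,\quad w_i=z_i^*z_i',\quad Z_i=u|z_i|^2+\bar u|z_i'|^2,\quad
v=\frac{u|z_1|^2}{Z_1},\quad \ell(Z)=\ln\frac{u\bar ub^2}Z.
$$

Our main result is the following expression for the TMD in Eq. (1). For a dipole cross section with cutoff $2l_0P^-=\mu_b^2/x$,

$$
\boxed{
xF_q(x,b)=\frac{N_c}{2\pi^3}\int_0^1du\,u\bar u\int\frac{d^2z_1}\pi\frac{w_1}{Z_1^3}
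\left\{(1+aC_FV)D_{0b}(1)+a\int\frac{d^2z_2}\pi\left[\frac{N_c}2R-\frac{E}{2N_c}\right]\right\}
}
\tag{8}
$$

up to $O(a^2)$ corrections to the impact factor. With $L=\ln(|z_1|^2/Z_1)$ and $L'=\ln(|z_1'|^2/Z_1)$,

$$
V=2-\frac32(L+L')+\frac L{2v}+\frac{L'}{2\bar v}+LL'-L^2-L'^2-(L-L')\ln\frac u{\bar u}.
\tag{9}
$$

With $\Delta_0=D_{01}(2)-D_{0b}(2)$ and $\Delta_b=D_{b1}(2)-D_{0b}(2)$,

$$
R=r_1\,[D_{01}(2)+D_{b1}(2)]+r_0\Delta_0+r_b\Delta_b,
\tag{10}
$$

$$
E=\frac\varphi2\,(K_{01}\Delta_0-K_{b1}\Delta_b),\qquad
\varphi=\frac{\bar v}v-\frac v{\bar v}+2\ln\frac{\bar v}v.
\tag{11}
$$

The kernels in $R$ are

$$
\begin{aligned}
r_1&=\frac1{|z_{12}|^2}\left\{2\ell(Z_2)\,{\rm Re}\frac{w_1}{w_2}
+\frac{Z_1}{2w_1Z_2}\left[\frac{|z_1z_2'|^2+|z_2z_1'|^2}{w_2^*}+\frac{Z_1w_2}{Z_2}\right]\right\},\\
r_0&=2\ell(u|z_2|^2)\,{\rm Re}\,T_0+\frac{T_0}{2v},\qquad
T_0=\left(\frac1{z_2^*}-\frac1{z_2'^*}\right)\frac{z_1}{z_2z_{12}},\\
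r_b&=2\ell(\bar u|z_2'|^2)\,{\rm Re}\,T_b+\frac{T_b}{2\bar v},\qquad
T_b=\left(\frac1{z_2'}-\frac1{z_2}\right)\frac{z_1'^*}{z_2'^*z_{12}^*}.
\end{aligned}
\tag{12}
$$

If $\sigma$ is evolved with the NLO kernel, Eqs. (1) and (8) give the DY spectrum at NNLL+NLL$x$.

The result can also be written in collinear form. Let $I_0(\gamma)+aI_1(\gamma)$ be the integral in Eq. (8), without its prefactor, for $b=1$ and $\sigma(r)=r^{2-2\gamma}$. It converges for $0<{\rm Re}\,\gamma<1$. Define

$$
\begin{aligned}
h_0(M)&=3M\,n(M)I_0(M),\\
h_1(M)&=3M\,n(M)I_1(M)+2N_c\,\chi(M)\left[\frac{35}{12}-M^2\frac d{dM}\frac{h_0(M)}{M^2}\right].
\end{aligned}
\tag{13}
$$

Both functions are regular at $M=0$. Through NLL$x$, to all orders in $\alpha_s$,

$$
\boxed{
\mathcal K_g=\frac{\alpha_s}{6\pi}\left[h_0(\gamma_+-\beta)+\frac12h_0''(\gamma_s)\,\partial_t\gamma_s
-2n_f\frac{C_F}{C_A}\gamma_{qg}\frac{h_0(\gamma_s)-1}{\gamma_s}-\frac{35}{12}\omega+a\,h_1(\gamma_s)\right].
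}
\tag{14}
$$

Only the known leading tower of $\gamma_{qg}$ is needed on the right-hand side. Keeping just $h_0(\gamma_s)$ gives the result of Ref. [1], in whose notation $\alpha_sh_0/6\pi=M\mathcal C_{qg}(M)+h_{qg}(M)$.

We derive Eq. (8) in Secs. IV A–D and Eq. (14) in Sec. IV E. Sec. IV F compares them with fixed-order results.

### A. The operator in the shock wave

By time reversal, the unpolarized TMD is the same for past- and future-pointing Wilson lines [18]. We take the latter and use the gauge $A^+=0$.

The quark operator carries frequency $\Omega=xP^-$. It creates an antiquark and a static color source, the Wilson line. The source sits at $0$ in the amplitude and at $b$ in the conjugate amplitude.

Let $\mathsf H$ be the light-cone Hamiltonian including the source, and let $|\chi\rangle$ be the state the operator creates. Integrating over creation times $x^+<0$ gives the state $\Psi_0=(\mathsf H+\Omega)^{-1}|\chi\rangle$ at $x^+=0$. This state undergoes the eikonal color rotation $\mathcal S_0$. Creation times $x^+>0$ give $-\Psi_0$ with no rotation. Hence

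$$
F_q\propto\langle\Psi_b|(\mathcal S_b^\dagger-1)\,W_b^\dagger W_0\,(\mathcal S_0-1)|\Psi_0\rangle,
\tag{15}
$$

where $W_0$ and $W_b$ are the Wilson line operators from $x^+=0$ to infinity.

We write the resolvent as an integral over Euclidean time $1/(2s)$, so that $\Psi\propto\int_0^\infty ds\,e^{-\Omega/2s}\Phi(s)$. The two parameters in Eq. (15) are set to $s=\lambda u$ and $s'=\lambda\bar u$.

Every overlap below scales as $\lambda^{-3}$, up to logarithms. The $\lambda$ integral therefore gives a factor $2u\bar u/\Omega$ and an average over $\tau=\Omega/(2\lambda u\bar u)$ with weight $e^{-\tau}d\tau$. For $\theta=\ln\tau+\gamma_E$ and $2l_0\Omega=\mu_b^2$ we have

$$
\langle\theta\rangle=0,\qquad\langle\theta^2\rangle=\zeta_2,\qquad
\int_{l_0}^\infty\frac{dl}l\,e^{-\lambda lZ}\to\ell(Z)+\theta.
\tag{16}
$$

We regulate ultraviolet divergences with $2-2\epsilon$ transverse dimensions in the $\overline{\rm MS}$ convention. The rapidity divergence of the TMD is regulated temporarily by $l<\Lambda$.

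### B. Wave functions

Write $\hat p=\gamma^ip^i$, with $\{\gamma^i,\gamma^j\}=2\delta^{ij}$, and $g_l^2=g^2/[2l(2\pi)^{3-2\epsilon}]$. Apart from color, the light-cone vertices are:

- $-g_lq^i/l$ for emission of a gluon $(l,q)$ by the source;
- $g_l\Gamma^i$ for emission by an antiquark, $(K,P)\to(k,p)$, where $\Gamma^i=q^i/l-\frac12(\gamma^i\hat P/K+\hat p\gamma^i/k)$;
- $-2g_l^2/l$ for instantaneous exchange between the two.

The operator contains the dependent component of the quark field, so it creates the antiquark with the factor $(\hat p-g\hat A)k^{-1}$. At tree level,

$$
\psi_1(k,p)=\frac{\hat p}{k\mathcal D},\qquad
\psi_2^i=\frac{g_l}{\mathcal D_2}\left[\frac{q^i}l\psi_1(k,p)-\Gamma^i\psi_1(k+l,p+q)-\frac{\gamma^i}{k+l}\right],
\tag{17}
$$

with $\mathcal D=\Omega+p^2/2k$ and $\mathcal D_2=\mathcal D+q^2/2l$.

Place the antiquark at $z_1$ and the gluon at $z_2$, and fix the antiquark helicity. Then $\Phi_1=kz_1^*e^{-sk|z_1|^2}$.

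Let $\kappa^2=\alpha_s/2\pi^2$ and $Y=k|z_1|^2+l|z_2|^2$. Each emission term in Eq. (17) transforms into the Weizsäcker-Williams field of its emitter times the free Gaussian. For the two gluon helicities we find $\Phi_2^\pm=\kappa\,l^{-1/2}A^\pm e^{-sY}$, with

$$
\begin{aligned}
A^+&=\frac{kz_1^*}{z_2}+\frac{kz_1^*+lz_2^*}{z_{12}}=\frac Y{z_2z_{12}},\\
A^-&=\frac{kz_1^*}{z_2^*}+\frac k{k+l}\,\frac{kz_1^*+lz_2^*}{z_{12}^*}+\frac{kl}{k+l}=\frac{k\,(z_1^*)^2}{z_2^*z_{12}^*}.
\end{aligned}
\tag{18}
$$

These are the aligned-jet limits of the photon wave functions of Ref. [19]. They have the form of collinear splitting amplitudes, as the spacelike-timelike correspondence [20] suggests.

We now compute the one-loop correction to $\psi_1(k,p)$. In the two vertex graphs the antiquark is created with momentum $(K,P)$, where $K=k\pm l$. Let $\mathcal D_1=\Omega+P^2/2K$, and let $\mathcal D_2$ be the denominator of the state containing the gluon. In both graphs the antiquark vertex contracted with $q^i$ equals

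$$
2\mathcal D_2-\mathcal D-\mathcal D_1-\frac{l\,\hat p\hat P}{2kK}.
$$

The first term cancels the instantaneous exchange. The rest contributes to $\mathcal D\psi_1$ the amount

$$
C_F\int dl\,\frac{g_l^2}l\int d^{2-2\epsilon}q
\left[\frac{\hat P+l\hat p/k}{K\mathcal D_2}+\frac{\mathcal D\hat P-l\Omega\hat p/k}{K\mathcal D_1\mathcal D_2}\right].
\tag{19}
$$

Put $\xi=l/k$ and $m^2=2k\Omega$. The second term is finite. With a Feynman parameter $y$, its denominator factorizes as $(1+\xi-y)(yp^2+m^2)$ for $K=k+l$, and as $\bar\xi(1-y\bar\xi)(yp^2+m^2)$ for $K=k-l$.

The self-energies are tadpole integrals, the antiquark one having numerator $1+\bar\xi^2-\epsilon\xi^2$. Define

$$
L_p=\frac1\epsilon+\ln\frac{\mu^2}{p^2+m^2},\qquad
N_p=\frac{m^2}{p^2}\ln\left(1+\frac{p^2}{m^2}\right).
$$

The relative corrections, in units of $aC_F\,dl/l$, are as follows.

| Graph | Range | Value |
|---|---|---|
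| Source self-energy | all $\xi$ | $-2(L_p-\ln\xi)$ |
| Antiquark self-energy | $\xi<1$ | $-(1+\bar\xi^2)(L_p-\ln\xi\bar\xi)+\xi^2$ |
| Vertex, $K=k+l$ | all $\xi$ | $L_p-2\ln\xi+\ln(1+\xi)-N_p$ |
| Vertex, $K=k-l$ | $\xi<1$ | $L_p-\ln\xi\bar\xi-\ln\xi-N_p$ |

Graphs containing the last term of Eq. (17) vanish by angular integration.

Under the Fourier transform, $L_p+N_p$ becomes $1/\epsilon+\ln(\mu^2|z_1|^2/b_0^2)$, as it does for the photon [19]. In the $s$ representation, $L_p$ becomes $1/\epsilon+\ln(\mu^2/4sk)+\gamma_E$. Integrating over $l_0<l<\Lambda$, we find that $\Phi_1$ is multiplied by

$$
1+aC_F\left[-\left(\frac1\epsilon+\ln\frac{\mu^2|z_1|^2}{b_0^2}\right)\ln\frac{k\Lambda}{l_0^2}
+\frac32\left(\frac1\epsilon+\ln\frac{\mu^2}{4sk}+\gamma_E\right)+\frac12\ln^2\frac\Lambda k+\frac72\right].
\tag{20}
$$

### C. Interactions after the shock wave

Let $j_0=\kappa\,l^{-1/2}(1/z_2,\,1/z_2^*)$ be the field of the source, and let $j_b$ be the same with $z_2\to z_2'$. With color suppressed and gluon annihilation operator $\mathsf a$, the terms we need are

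$$
W_b^\dagger W_0=1+(j_0-j_b)^*\mathsf a-(j_0-j_b)\mathsf a^\dagger-\tfrac12\|j_0-j_b\|^2+\Theta_0-\Theta_b.
\tag{21}
$$

The norm term gives the relative correction $-2aC_F[1/\epsilon+\ln(\mu^2/\mu_b^2)]\ln(\Lambda/l_0)$.

The operator $\Theta_0$ describes gluon exchange between the source and the antiquark. Let the antiquark go from $(k_1,z_1)$ to $(k_2,z_2)$, with $l=k_1-k_2>0$ and energy change $\delta E$. Let $E_g=q^2/2l$. Between bare states, the interaction at time $x^+$ is

$$
V_{\rm inst}\,e^{i\delta Ex^+}-V_{\rm abs}V_{\rm em}\,\frac{e^{i\delta Ex^+}-e^{-iE_gx^+}}{\delta E+E_g}.
$$

Applying $-i\int_0^\infty dx^+$ gives $\Theta_0=U/\delta E$, with $U=V_{\rm inst}-V_{\rm abs}V_{\rm em}/E_g$. The vertices of Sec. IV B give, for either sign of $l$, the operator

$$
U=\frac{\alpha_s}{\pi l}\left[\frac1{k_2}\,\partial_z\frac1{z^*}+\frac1{k_1}\frac1z\,\partial_{z^*}\right].
\tag{22}
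$$

The pole at $\delta E=0$ is a principal value. Its delta-function part is odd under time reversal and drops out of the unpolarized TMD.

To transform to position space, write $1/\delta E$ as a time integral over two free propagators and use

$$
\int\frac{d^2z}z\,e^{-c|z-z_c|^2}=\frac\pi{cz_c}\left(1-e^{-c|z_c|^2}\right),\qquad z_c=\frac{k_1z_1-k_2z_2}l.
$$

With $\nu=z_1/z_c+z_2^*/z_c^*$ and $X=k_2|z_2|^2-k_1|z_1|^2$, the result is

$$
\Theta_0=\kappa^2\left[\frac{2-\nu}{l|z_{12}|^2}+\frac{k_1k_2\,\nu}{l^2X}\right]
=\frac{\kappa^2}{|z_{12}|^2}\left[\frac{z_1z_2^*}X+\frac1l\right].
\tag{23}
$$

The $1/l$ term cancels in $\Theta_0-\Theta_b$.

We can now evaluate Eq. (15). The Fierz identity, followed by linearization in $\sigma$, gives these color factors.

| Contribution | Color factor |
|---|---|
| Born term, Eq. (20), norm term | $D_{0b}(1)$ |
| Gluon in both $\Psi_0$ and $\Psi_b$ | $C_FD_{0b}(1)+\frac{N_c}2[D_{01}(2)+D_{b1}(2)]$ |
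| Gluon in $\Psi_0$ only | $C_FD_{0b}(1)+\frac{N_c}2\Delta_0$ |
| Gluon in $\Psi_b$ only | $C_FD_{0b}(1)+\frac{N_c}2\Delta_b$ |
| $\Theta_0-\Theta_b$ | $\Delta_b/(2N_c)$ |

The Born overlap at $\lambda=1$ is $\int dk\,k^2w_1e^{-kZ_1}=2w_1/Z_1^3$. This gives the leading term of Eq. (8), whose normalization is that of Ref. [8].

The second and third rows have the overlaps

$$
\begin{aligned}
&\frac{\kappa^2}{|z_{12}|^2}\int dk\frac{dl}l\left[\frac{YY'}{w_2^*}+\frac{k^2w_1^2}{w_2}\right]e^{-kZ_1-lZ_2},\\
&\kappa^2\int dk\frac{dl}l\,kz_1'\left[\frac{Y}{z_1}T_0+kz_1^*T_0^*\right]e^{-kZ_1-lu|z_2|^2},
\end{aligned}
\tag{24}
$$

where $Y'$ is $Y$ with $z_i\to z_i'$. We integrate using Eq. (16) and divide by the Born overlap. The results are $\kappa^2r_1$ and $\kappa^2r_0$. The fourth row gives $\kappa^2r_b$ by symmetry. Since $\pi\kappa^2=a$, this yields the term $R$.

For the last row we need

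$$
{\rm PV}\!\int_0^\infty dk_1dk_2\,\frac{k_1k_2\,e^{-c_1k_1-c_2k_2}}{k_2-k_1}
=\frac{c_1/c_2-c_2/c_1+2\ln(c_1/c_2)}{(c_1+c_2)^3}.
\tag{25}
$$

The overlap of $-\Theta_b$ is then $\kappa^2K_{b1}\varphi\,w_1/Z_1^3$. In the overlap of $\Theta_0$ we exchange the labels $1$ and $2$. This gives $-\kappa^2K_{01}\varphi\,w_1/Z_1^3$ and turns $\Delta_b$ into $\Delta_0$. Their sum is the term $E$.

The dipole combinations in $R$ vanish wherever its kernels have a non-integrable singularity. The same holds for $E$, except at $z_2=z_1$, where its two terms cancel. Both can therefore be evaluated at $\epsilon=0$ and $\Lambda=\infty$.

### D. Matching to the Sudakov form factor

It remains to convert the cutoff $\Lambda$ to the hard scheme. For large $\Lambda$, the gluons that it removes couple only to the Wilson lines and the struck quark. The soft subtraction is a vacuum factor. The conversion is thus independent of the target, and we may compute it on a quark.

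For real emission, $l<\Lambda$ means $1-z>q^2/(2\Lambda\Omega)$ near $z=1$. The vertex graphs at fixed $l$ are proportional to $1/q^2-1/(q^2+2l\Omega)$. At $\mu=\mu_b$ the coefficient of $\delta(1-z)$ is therefore

$$
2aC_F\int\frac{d^2q}{\pi q^2}\left[e^{iq\cdot b}\ln\frac{2\Lambda\Omega}{q^2}-\ln\left(1+\frac{2\Lambda\Omega}{q^2}\right)\right]
=-aC_F\left(\Lambda_0^2+2\zeta_2\right),
\tag{26}
$$

where $\Lambda_0=\ln(2\Lambda\Omega/\mu_b^2)$. The hard scheme has no such term, so we multiply by $1+aC_F(\Lambda_0^2+2\zeta_2)$.

All remaining terms are proportional to $C_FD_{0b}(1)$. They are summed in Appendix A. The dependence on $l_0$ and $\Lambda$ cancels and the result is Eq. (9). This completes the derivation of Eq. (8).

### E. Coefficient functions

Insert Eq. (7) into Eq. (8) and differentiate with respect to $t$. Each Mellin component of $\mathcal G$ is multiplied by

$$
\frac1{6\pi}\,\frac{3M^2n(\gamma)}\gamma\,[I_0(\gamma)+aI_1(\gamma)],\qquad\gamma=M-\omega.
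$$

At NLL$x$ we expand this to first order in $\omega$ and $a$. In the first-order terms we may use $\omega=\bar\alpha\chi(M)$. With the definitions (13), we obtain

$$
\partial_t\mathcal F_q=\frac1{6\pi}\left[h_0(\partial_t)-\frac{35}{12}\omega+a\,h_1(\partial_t)\right](\alpha_sf_g)+\text{terms regular at }\omega=0.
\tag{27}
$$

Appendix B shows that

$$
\begin{aligned}
3\gamma I_0&=1+\frac\gamma6+O(\gamma^2),\\
3\gamma I_1&=N_c\left[-\frac4{\gamma^2}-\frac{13}{6\gamma}-\frac{89}{18}+4\zeta_2+O(\gamma)\right]
+C_F\left[2+\left(2\zeta_3-\frac16\right)\gamma+O(\gamma^2)\right].
\end{aligned}
\tag{28}
$$

Since $n=(1-\gamma)^{-2}+O(\gamma^3)$, the poles cancel in Eq. (13):

$$
\begin{aligned}
h_0&=1+\frac{13}6M+O(M^2),\\
h_1&=N_c\left[4\zeta_2-\frac{383}{18}+O(M)\right]+C_F\left[2+\left(\frac{23}6+2\zeta_3\right)M+O(M^2)\right].
\end{aligned}
\tag{29}
$$

Eq. (27) is thus a power series in $\partial_t$, which we evaluate with the DGLAP equations as in Ref. [21]. We use $\gamma_{gq}=(C_F/C_A)\gamma_s$ at LL$x$ and $\gamma_+=\gamma_{gg}+2n_f(C_F/C_A)\gamma_{qg}$ at NLL$x$.

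At our accuracy, at most one gluon-to-quark transition or one derivative of $\gamma_s$ can occur. For $n\ge1$, the coefficient of $\alpha_sf_g$ in $\partial_t^n(\alpha_sf_g)$ is then

$$
(\gamma_{gg}-\beta)^n+\frac{n(n-1)}2\gamma_s^{n-2}\partial_t\gamma_s+(n-1)\,2n_f\frac{C_F}{C_A}\gamma_{qg}\gamma_s^{n-1}.
$$

Summing over the Taylor series of $h_0$ gives Eq. (14).

The regular terms in Eq. (27) cannot change $\mathcal K_g$ at this order. At LL$x$, $f_g$ contains all powers of $\alpha_st/\omega$, while the quark densities are independent of $t$. A nonzero multiple of $f_g$ could therefore not be regular at $\omega=0$ for all $t$.

Finally, Eq. (3) gives

$$
\mathcal C_{qg}=\frac1{\gamma_{gg}}\Big[\mathcal K_g-\gamma_{qg}\sum_{c\ne g}\mathcal C_{qc}-\partial_t\mathcal C_{qg}\Big].
\tag{30}
$$

The coefficient functions on the right are needed only at one loop and at LL$x$, where they are known [1]. Eq. (30) therefore determines $\mathcal C_{qg}$ at NLL$x$ once the quark scheme is specified by its $\gamma_{qg}$.

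### F. Comparison with fixed order

A first check concerns the cutoff. For general $l_0$, each $\ell$ is shifted by $\ln(\mu_b^2/2l_0\Omega)$. The identities

$$
\frac{2\,{\rm Re}(w_1/w_2)}{|z_{12}|^2}=K_{01}+K_{b1}-K_{0b},\qquad
2\,{\rm Re}\,T_{0,b}=K_{0b}\pm(K_{01}-K_{b1})
\tag{31}
$$

show that this shift enters $R$ with coefficient $2[K_{01}D_{01}(2)+K_{b1}D_{b1}(2)-K_{0b}D_{0b}(2)]$. It cancels the evolution (5) of the three dipoles in the Born term.

To test the finite terms we need the $\overline{\rm MS}$ gluon density. Appendix B gives

$$
f_g=\left[1+\frac{11}6\omega+\bar\alpha\left(\frac{67}{18}-\zeta_2\right)+\dots\right]f_g^{\overline{\rm MS}}.
\tag{32}
$$

We insert this into Eq. (27) and use $\gamma_{gg}-\beta=\bar\alpha/\omega-11\bar\alpha/6+\dots$. Our prediction is

$$
\frac{6\pi}{\alpha_s}\mathcal K_g^{\overline{\rm MS}}
=1-\frac{13}{12}\omega+\frac{13}6\frac{\bar\alpha}\omega+\bar\alpha\left(\zeta_2-\frac{83}{12}\right)
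+aC_F\left[2+\left(\frac{23}6+2\zeta_3\right)\frac{\bar\alpha}\omega\right]+\dots,
\tag{33}
$$

where only the $C_FC_A$ term is shown at three loops.

The fixed-order ingredients, expanded around $\omega=0$, are [4,22]

$$
\begin{aligned}
\frac{6\pi}{\alpha_s}\gamma_{qg}&=1-\frac{13}{12}\omega+\frac53\frac{\bar\alpha}\omega+\bar\alpha\left(\zeta_2-\frac{67}{12}\right)
+aC_F\left[\frac32+\left(\frac{55}8-6\zeta_3\right)\frac{\bar\alpha}\omega\right]+\dots,\\
\frac{6\pi}{\alpha_s}\mathcal C_{qg}&=\frac12-\frac5{12}\omega+aC_F\left(8\zeta_3-\frac{31}8\right)+\dots,\\
\mathcal C_{qq}&=1+\frac{aC_F}2+\dots.
\end{aligned}
\tag{34}
$$

The last term of $\gamma_{qg}$ comes from the three-loop coefficient $C_AC_Fn_f(220/3-64\zeta_3)/x$, in units of $(\alpha_s/4\pi)^3$. The last term of $\mathcal C_{qg}$ is the first moment of the $C_F$ part of $C_{qg}^{(2)}$. From Eqs. (27) and (32) of Ref. [4], this moment is $C_F(2\zeta_3/3-31/96)$ in units of $(\alpha_s/\pi)^2$.

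Substituting Eq. (34) into Eq. (3) reproduces every term of Eq. (33). The three-loop term tests the full dependence of $V$ and $E$ on $u$ and $z_1$. We have not evaluated the $O(M)$ term in the $N_c$ part of $h_1$, which would give a further test.

## V. Conclusions and Outlook

We have computed the NLO high-energy impact factor of the sea-quark TMD, Eq. (8). It raises the joint resummation of the Drell-Yan $Q_T$ spectrum from NNLL+LL$x$ to NNLL+NLL$x$. The Sudakov factor is unchanged, so the result can also be combined with $Q_T$ resummation at higher accuracy. In collinear language, Eq. (14) gives the whole NLL$x$ tower of $\mathcal K_g$ in terms of convergent integrals of elementary functions.

Eq. (8) does not refer to any collinear scheme, while Eq. (14) uses the gluon density defined by Eq. (6). An all-order conversion to $\overline{\rm MS}$ would also require the NLL$x$ gluon normalization and the next tower of $\gamma_{qg}$ in that scheme. These are process independent and are not derived here. Phenomenological applications will need the usual collinear improvement of the BFKL kernel and matching to finite $Q_T$.

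## Appendix A: The $C_F$ term

Set $b=1$ and $\mu=\mu_b$, and define

$$
y=\ln|z_1|^2,\quad y'=\ln|z_1'|^2,\quad L_\Lambda=\ln(\lambda\Lambda)+\gamma_E,\quad L_0=\ln(\lambda l_0)+\gamma_E.
$$

With the Born weight $k^2e^{-\lambda kZ_1}$, the quantity $\ln(\lambda k)+\gamma_E$ has mean $c=\frac32-\ln Z_1$ and variance $\zeta_2-\frac54$. All terms below are in units of $aC_F$.

*Virtual terms.* The finite part of Eq. (20) and its conjugate is

$$
V_1=-(y+y')(c+L_\Lambda-2L_0)-\tfrac32(\ln u\bar u+2c)+(L_\Lambda-c)^2+\tfrac{23}4+\zeta_2.
$$

*Small discs.* Cut discs of radius $\delta\to0$ around $z_2=z_1,0,b$, and put $d=\ln\delta^2$. In dimensional regularization each disc integrates the squared Weizsäcker-Williams field to $1/\epsilon+d$. The weight is $\int_{l_0/k}^1 d\xi\,(1+\bar\xi^2-\epsilon\xi^2)/\xi$ at $z_1$, and $2\ln(\Lambda/l_0)$ at each source. The finite part is

$$
V_2=d\left(2c-\tfrac32+4L_\Lambda-6L_0\right)-\tfrac12.
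$$

The poles of the virtual terms, the discs and the norm term add up to $3/(2\epsilon)$ times the Born term. Operator renormalization removes this pole.

*Outside the discs.* In $r_1$ write

$$
2\ell(Z_2)=\ell(u|z_2|^2)+\ell(\bar u|z_2'|^2)+\ln v_2\bar v_2,\qquad v_2=\frac{u|z_2|^2}{Z_2}.
$$

Consider first the term $\ln v_2\bar v_2$ and the non-logarithmic part of $r_1$. We change variable to $z_2'/z_2$ and average over its phase. The disc around $z_1$ becomes the cut $|v_2-v|>\delta_v=v\bar v\,\delta/|z_1z_1'|$. The two terms give

$$
\begin{aligned}
V_3&=\int_{v+\delta_v}^1dv_2\,\frac{v\ln v_2\bar v_2}{v_2(v_2-v)}+(v\leftrightarrow\bar v)
=(y+y'-d)\ln v\bar v-2\ln v\ln\bar v,\\
V_4&=\int_{v+\delta_v}^1\frac{dv_2}{v_2-v}\left[1-\frac{v_2-v}{2v_2\bar v}+\frac{\bar v_2}{2\bar v}\right]+(v\leftrightarrow\bar v)\\
&=\tfrac32(y+y'-d-\ln v\bar v)-1+\frac{\ln\bar v}{2v}+\frac{\ln v}{2\bar v}.
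\end{aligned}
$$

By Eq. (31), the total coefficient of $\ell(u|z_2|^2)$ is $(3K_{01}-K_{b1}+K_{0b})/2$. Let $y_{ij}=\ln|z_{ij}|^2$ and $m_{ij}=y_{ij}-d$. A Möbius map sending $z_i,z_j$ to $0,\infty$ gives $\int d^2z_2\,K_{ij}/\pi=2m_{ij}$ and

$$
\int\frac{d^2z_2}\pi K_{ij}\ln|z_{2n}|^2=
\begin{cases}
m_{ij}(y_{in}+y_{jn})+\frac12(y_{in}-y_{jn})^2,&n\ne i,j,\\
2m_{ij}y_{ij}-\frac12m_{ij}^2,&n=i.
\end{cases}
$$

Near $z_2=0$, the cutoff $\Lambda$ subtracts $(L_\Lambda+\ln u+d)^2+\zeta_2$ from this contribution. It also multiplies $T_0/2v$ by $1-e^{-\lambda\Lambda u|z_2|^2}$. Together these terms give

$$
\begin{aligned}
V_5={}&-(L_0+\ln u)(3y-y'-3d)-2y^2+\tfrac12yy'+yd+d^2\\
&-(L_\Lambda+\ln u+d)^2-\zeta_2+\frac{L_\Lambda+\ln u+y-y'}{2v}.
\end{aligned}
$$

The mirror term $V_5'$ follows from $(u,v,y)\leftrightarrow(\bar u,\bar v,y')$.

*The sum.* Sec. IV D adds $\Lambda_0^2+2\zeta_2$. Substituting $L_\Lambda=\Lambda_0-\ln u\bar u-\theta$, we find

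$$
V_1+V_2+V_3+V_4+V_5+V_5'+\Lambda_0^2+2\zeta_2=V+(\Lambda_0-\theta)B+2\Lambda_0\theta-\theta^2+\zeta_2,
$$

where $B=1/(2v\bar v)-3-L-L'$ and $V$ is given by Eq. (9). The average (16) leaves $V+\Lambda_0B$. Direct integration, with $Z_1$ as the variable, gives

$$
\int_0^1du\,\frac{u\bar u\,B}{Z_1^3}=0
$$

at every $z_1$. The last term therefore drops out of Eq. (8).

## Appendix B: The collinear limit

We set $b=1$ and $m=u\bar u$, so that $Z_1=|z_1-\bar u|^2+m$.

*Leading order.* For $\sigma=r^2$ we have $D_{0b}(1)=2\,{\rm Re}\,w_1$. For large $\rho_0$,

$$
\int_{|z_1|<\rho_0}\frac{d^2z_1}\pi\frac{({\rm Re}\,w_1)^2}{Z_1^3}=\ln\frac{\rho_0^2}m-3+\frac1{4m}.
\tag{B1}
$$

The region $|z_1|>\rho_0$ contributes $\rho_0^{-2\gamma}/(3\gamma)$ to $I_0$. With weight $6m\,du$, the averages are $\langle\ln m\rangle=-\frac53$ and $\langle\ln^2m\rangle=\frac{56}9-2\zeta_2$. The first line of Eq. (28) follows.

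*The $N_c$ poles.* We write $-1/(2N_c)=C_F-N_c/2$. The terms $r_0$, $r_b$ and $E$ converge at $\gamma=0$. The poles come from $r_1$ at $\rho=|z_2|\gg1$, where we factor out $4\sigma(\rho)/\rho^4$ and put $\ell=\ln(m/\rho^2)$.

For $|z_1|<\rho_0\ll\rho$, the integrand is

$$
\frac{2\ell\,({\rm Re}\,w_1)^2}{Z_1^3}+\frac{|z_1|^2+|z_1'|^2}{2Z_1^2}+\frac1{2Z_1}.
$$

For $|z_1|>\rho_0$ we may neglect $b$ in the kernels, except in $\ell$. Then $\sigma_{12}-\sigma_{01}$ cancels under $z_1\to z_2-z_1$, and the integral is $(2\ell+\frac32)\ln(\rho^2/\rho_0^2)$. Adding both regions, the poles of $I_1$ proportional to $N_c$ are those of

$$
2N_c\int_1^\infty\frac{d\rho^2}{\rho^{2+2\gamma}}\int_0^1du\,m\left[-2\ell^2-\frac{15}2\ell-2+\frac{\ell+1}{2m}\right].
\tag{B2}
$$

This gives the $N_c$ term of Eq. (28).

*The $C_F$ term.* For $\sigma=r^2$ we have $\Delta_0=-2\,{\rm Re}(z_2^*z_1')$ and $\Delta_b=-2\,{\rm Re}(z_1^*z_2')$. Therefore $\int d^2z_2\,E/\pi=\frac12\varphi(L'-L)D_{0b}(1)$, and

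$$
V+\frac\varphi2(L'-L)=2-\frac32(L+L')+\frac{L'}{2v}+\frac L{2\bar v}-LL'.
$$

The constant contributes $2I_0(\gamma)$, and the rest converges at $\gamma=0$. Put $|z_1'/z_1|^2=e^{-\eta}$ and integrate over $u$ and the phase of $z_1'/z_1$. The rest becomes

$$
2\int_0^\infty d\eta\,\frac{e^{-2\eta}(1+e^{-\eta})}{(1-e^{-\eta})^4}
\left[\Big(1+\frac{\eta^2}2\Big)\sinh\eta-\eta\cosh\eta-\frac{\eta^3}6\right]=\frac23\zeta_3-\frac16,
\tag{B3}
$$

as follows by expanding in $e^{-\eta}$. This completes Eq. (28).

*Gluon normalization.* Eq. (32) is used only for the comparison with fixed order. We obtain it from the gluon TMD $F_g$, whose one-loop kernels were studied in Refs. [11,12].

The gluon operator creates the wave function $\psi^{ij}(p)=(2p^ip^j+m_l^2\delta^{ij})/(p^2+m_l^2)$, where $m_l^2=2l\Omega$. For a target gluon of transverse momentum $q$, the real amplitude is

$$
\mathcal M^{ij}=\psi^{ij}(p)-\psi^{ij}(p-q)-\frac{2q^ip^j}{p^2}.
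$$

The correction to the Born factor $e^{iq\cdot b}$ is

$$
\bar\alpha\int_{l_0}^\Lambda\frac{dl}l\int\frac{d^2p}{\pi q^2}
\left[\frac14\,e^{i(q-p)\cdot b}\mathcal M^{ij}\mathcal M^{ij}-e^{iq\cdot b}\,\frac{q^ip^j\psi^{ij}(p-q)}{p^2}\right].
\tag{B4}
$$

In dimensional regularization, the virtual term integrates to $-e^{iq\cdot b}\int_0^{q^2+m_l^2}dp^2/p^2$.

For $q\ll\mu_b$, the $l$-integrated real spectrum is proportional to $1/p^2$ at $p\gg q$. Its phase may then be replaced by the cut $p<\mu_b$. With one Feynman parameter, the $p$ integral is

$$
\ln\frac{\mu_b^2}{m_l^2}-\int_{y_0}^1dy\,(2-y\bar y)-\int_0^1dy\,y\bar y\;G\!\left(\frac{y\bar yq^2}{m_l^2}\right),
$$

where $y_0=m_l^2/(m_l^2+\mu_b^2)$ and $G(\eta)=(6+2/\eta)\ln(1+\eta)-2+\eta/(1+\eta)$.

We integrate over $l$, drop powers of $l_0$, and add the conversion of Sec. IV D with $C_F\to N_c$. The correction becomes

$$
\bar\alpha\left[-\frac12\ln^2\frac{q^2}{\mu_b^2}+\frac{11}6\ln\frac{q^2}{\mu_b^2}-\frac{67}{18}+\zeta_2\right].
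$$

Integrating over $q$ with the density of Eq. (6) gives

$$
\alpha_sxF_g=\frac M\gamma\left[1-\bar\alpha\left(\frac1{\gamma^2}+\frac{11}{6\gamma}+\frac{67}{18}-\zeta_2+O(\gamma)\right)+O(\gamma^3)\right]\mathcal G.
$$

We now use $\gamma=M-\omega$ and $\omega=\bar\alpha\chi(M)$. The double pole cancels, and the simple pole becomes $-11\omega/6$. In the hard scheme the one-loop coefficient $C_{gg}$ vanishes [3], so $F_g=f_g^{\overline{\rm MS}}$ to the required accuracy. This proves Eq. (32).
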